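# On the Number of Copies Needed to Prove the Exact-Repair Tradeoff

Claude

*Autonomous unpublished manuscript*

**Abstract.** The storage–bandwidth tradeoff of $(n,n-1,n-1)$ exact-repair regenerating codes was recently determined by Tian, whose converse uses conditional copies of the stored data. He asked whether Shannon-type inequalities alone suffice, as they do for $n\le7$. We show that they do not, and that no bounded number of copies is enough. For every $n\ge174$, there is a polymatroid that meets all the coding constraints and lies outside the tradeoff region. More generally, any proof of the tradeoff by the copy lemma needs $\Omega((n/\log n)^{1/3})$ copies of the system. For large $n$, the $r$th boundary segment alone needs more than $\sqrt r-2$ copies. A bounded number of steps is insufficient even if common informations are allowed, as they are for linear codes. The polymatroid is a combination of three linear codes, one of which has a negative coefficient.

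## I. Introduction

Most converse results for distributed storage are derived from Shannon-type inequalities, that is, from the monotonicity and submodularity of entropy. The best bound obtainable in this way is the value of a linear program [1]. The exact-repair regenerating code problem, a variant of the model of Dimakis et al. [2], has been a main testing ground for this method.

In the $(n,n-1,n-1)$ case of the problem, a file of size $B$ is stored on $n$ nodes of capacity $\alpha$. Each node must be exactly recoverable from messages of size $\beta$ sent by the other nodes. The tradeoff between $\alpha$ and $\beta$ was found by linear programming for $n=4$ [3], $n=5$ [4], and $n=6,7$ [5]. In each case it is attained by the layered codes of [6]. For general $n$, layered codes were shown to be optimal among linear codes [7]–[9], and among all codes at the low-bandwidth end [10].

Tian [11] recently proved that layered codes are optimal among all codes for every $n$. His argument introduces auxiliary random variables through the copy lemma of Zhang and Yeung [12], [13], and the number of these variables grows with $n$. He closed by asking whether the converse can be established with Shannon-type inequalities alone.

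Limits of such methods are known in other settings. Shannon-type inequalities fail to give the capacity of a network built from the Vámos matroid [14], and no finite list generates all information inequalities in four variables [15]. In secret sharing, explicit polymatroids limit what can be proved from Shannon-type inequalities [16], from inequalities in few variables [17], [18], and from rank inequalities based on two common informations [18]. On the other hand, adding a few copies or common informations to the linear program has settled many small cases [19], [20].

This paper has two main results.

- We answer Tian's question in the negative and bound the number of copies that a proof must use. For large $n$, the $r$th boundary segment cannot be proved with $L$ copies of the system, counting the original, whenever $r\ge L^2+L+4$. The resulting gap does not vanish as $n\to\infty$. The whole tradeoff requires $\Omega((n/\log n)^{1/3})$ copies.
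- We show that the $r$th segment requires $\Omega(\log r)$ steps for large $n$ even when copy steps may be mixed with common-information and Ahlswede–Körner steps. Thus the obstruction also applies to converses for linear codes.

In both results, each step may involve any number of variables.

## II. Problem Formulation and Known Results

Let $[n]=\{1,\dots,n\}$ and $E=[n]\times[n]$. The element $(i,i)$ stands for the content $W_i$ of node $i$. For $i\ne j$, the element $(i,j)$ stands for the message $S_{i\to j}$ that node $i$ sends to repair node $j$. An $(n,n-1,n-1)$ code is a family of finite random variables indexed by $E$ whose entropy function $h$ satisfies the following conditions for all $i\neq j$.

- (node repair)
$$h(S_{i\to j}\mid W_i)=0,\qquad h\big(W_j\mid (S_{v\to j}:v\ne j)\big)=0.\tag{1}$$
- (rates)
$$h(W_i)\le\alpha,\qquad h(S_{i\to j})\le\beta,\qquad h(E)=B.\tag{2}$$

By (1), any $n-1$ nodes determine all of $E$, so we identify the file with $E$. Put $\bar\alpha=\alpha/B$ and $\bar\beta=\beta/B$. Tian [11] proved that the closure of the achievable pairs is described by $(n-1)\bar\alpha\ge1$ and
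$$n\binom r2\bar\alpha+\binom n2\bar\beta\ \ge\ \binom{r+1}2,\qquad r\in[n-1].\tag{3}$$
For $r\ge2$, the $r$th inequality defines the boundary segment between the layered codes with layer sizes $r$ and $r+1$.

A *polymatroid* is a real set function $h$ with $h(\emptyset)=0$ such that
$$I_h(a;b\mid X):=h(Xa)+h(Xb)-h(X)-h(Xab)\ge0\tag{4}$$
for all sets $X$ and all elements $a,b$, possibly equal. Here juxtaposition denotes union. Polymatroids are exactly the functions that satisfy all Shannon-type inequalities.

We now describe proofs by the copy lemma. A *sheet* is one copy of the variables in $E$. A *copy scheme* $\Sigma$ builds sets of sheets $\{0\}=\Lambda_0\subset\dots\subset\Lambda_D=\Lambda$, where sheet $0$ is the original code. Step $\sigma$ selects an earlier stage $\tau<\sigma$ and a *base* $C_\sigma\subseteq E\times\Lambda_\tau$. It adds a disjoint duplicate $\Lambda_\tau'$ of $\Lambda_\tau$. The new variables are drawn from the conditional law of $E\times\Lambda_\tau$ given $C_\sigma$, independently of all existing variables given $C_\sigma$. With primes denoting duplicates, the entropy function $\hat h$ of the enlarged system satisfies
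$$\begin{aligned}
&\hat h(X')=\hat h(X)&&\text{for }X\subseteq E\times\Lambda_\tau,\\
&\hat h(aa')=\hat h(a)&&\text{for }a\in C_\sigma,\\
&I_{\hat h}(E\times\Lambda'_\tau;\,E\times\Lambda_{\sigma-1}\mid C_\sigma)=0.
\end{aligned}\tag{5}$$

Let $\mathcal O(\Sigma)$ be the set of pairs $(\bar\alpha,\bar\beta)$ for which some polymatroid on $E\times\Lambda$ satisfies (5) at every step and satisfies (1)–(2) on sheet $0$ with $B>0$. We say that $\Sigma$ *proves* an inequality if the inequality holds throughout $\mathcal O(\Sigma)$. The scheme with no steps gives the Shannon outer bound. Copying only some of the variables, or giving names to tuples of variables, yields nothing stronger.

A scheme with $D$ steps has at most $2^D$ sheets. Suppose that its steps form $c$ rounds, and that each step copies the system as it stood at the start of its round. Then the scheme has at most $(D+1)^c$ sheets. The proof of the $r$th inequality in [11] can be written with $r-1$ rounds of $n-1$ steps, and hence with $n^{r-1}$ sheets.

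## III. New Results

Our first result gives a single point that survives every small copy scheme.

**Theorem 1.** *Let $L\ge1$, $w=L^2+L+2$, and $r\ge w+2$. Put*
$$s=\Big\lceil\frac{r-w-1}{L+1}\Big\rceil,\qquad \nu=r^{\,1+(w+2)/s}.$$
*If $n\ge r+\nu$, then some pair $(\bar\alpha,\bar\beta)$ lies in $\mathcal O(\Sigma)$ for every copy scheme $\Sigma$ with at most $L$ sheets, and satisfies*
$$n\binom r2\bar\alpha+\binom n2\bar\beta\ \le\ \binom{r+1}2-\frac1{6r\nu}.\tag{6}$$

The gap in (6) does not depend on $n$. Since the point does not depend on $\Sigma$, combining the conclusions of many small schemes does not help.

The case $L=1$ answers the question in [11]. Here $w=4$ and $\nu\le r^7$. For $r=32$ we have $s=14$ and $\nu=2^{50/7}<142$.

**Corollary 1.** *Shannon-type inequalities do not prove the $r$th inequality in (3) when $r\ge6$ and $n\ge r+r^7$. They do not characterize the tradeoff for any $n\ge174$.*

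Letting $L$ grow gives lower bounds on the size of a proof.

**Corollary 2.** *Suppose that a copy scheme with $L$ sheets proves the $r$th inequality in (3), where $r\ge2$.*

1. *If $n\ge r+r^{r+1}$, then $L>\sqrt r-2$.*
2. *If $n\ge3r$, then $L>\big(r/(17\log_2r)\big)^{1/3}$.*

*Proof.* If $L\le\sqrt r-2$, then $w+2\le r$ and $\nu\le r^{w+3}\le r^{r+1}$, so Theorem 1 applies. For the second part, suppose that $r\ge17L^3\log_2r$. Since $w+1\le5L^3$ and $(L+1)(w+2)\le12L^3$, we get $s\ge(w+2)\log_2r$. Hence $\nu\le2r$, and Theorem 1 applies again. ∎

Taking $r=\lfloor n/3\rfloor$ shows that a proof of the whole tradeoff needs $\Omega((n/\log n)^{1/3})$ sheets. It therefore needs at least $(\frac13-o(1))\log_2n$ steps. With a fixed number $c$ of rounds, it needs at least $n^{1/(3c)-o(1)}$ steps.

For linear codes a further operation is available. A *common-information step* selects two sets $A_1,A_2$ of existing variables and adds a variable $Z$ with
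$$\hat h(Z\mid A_1)=\hat h(Z\mid A_2)=0,\qquad \hat h(Z)=I_{\hat h}(A_1;A_2).\tag{7}$$
Such a $Z$ also meets the requirements of an Ahlswede–Körner step [19]. In a *mixed scheme*, each step either is a common-information step or copies all existing variables over an arbitrary base. The set $\mathcal O(\Sigma)$ is defined as before, using the identities of all the steps.

**Theorem 2.** *Let $D\ge1$, $w=117\cdot9^D$, $r\ge w+2$, and $n\ge r^{w+6}$. Then some pair $(\bar\alpha,\bar\beta)$ violates the $r$th inequality in (3) and lies in $\mathcal O(\Sigma)$ for every mixed scheme $\Sigma$ with at most $D$ steps.*

Both theorems use the construction of the next section. Their proofs are completed in Section V.

## IV. A Signed Combination of Linear Codes

A *block* is a pair $(P,Q)$ with $\emptyset\ne P\subseteq Q\subseteq[n]$. It defines a code as follows. Draw bits $(x_v:v\in P)$ uniformly subject to $\sum_{v\in P}x_v=0$. The variable indexed by $(v,u)$ equals $x_v$ if $v\in P$ and $u\in Q$, and equals $0$ otherwise. A node in $P$ is repaired from the parity check, and a node outside $P$ stores nothing. Thus the entropy function $h_{P,Q}$, measured in bits, satisfies (1).

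For a set function $h$ on $E$, let
$$\Delta(h)=\binom r2\sum_ih(W_i)+\frac12\sum_{i\ne j}h(S_{i\to j})-\binom{r+1}2h(E).$$
If $h$ is symmetric in the nodes, then $\Delta(h)/h(E)$ is its slack in the $r$th inequality of (3). A block with $|P|=1$ has $h_{P,Q}=0$. For $|P|=p\ge2$ and $|Q|=q$,
$$\Delta(h_{P,Q})=\binom{r+1}2-pr+\frac{p(q-1)}2.\tag{8}$$
This equals $0$ when $p=q=r$ and $1$ when $p=q=r-1$. It is at most $\binom{r+1}2$ whenever $q\le r$.

Write $t=r-1$. Fix positive integers $w,s,\theta,F$ with $4\le w\le t-s$, and set
$$h_k=\sum_{|T|=k}h_{T,T},\qquad h_*=\sum_{(P,Q):\,|Q|=w}h_{P,Q},\qquad \kappa=\theta^s\binom{n-w}{t-w-s}.$$
The function $h_k$ is the entropy function of the layered code [6] with layer size $k$. Our construction is
$$h=\frac{Fr}{\theta}\,h_r-h_{r-1}+F\kappa\,h_*.\tag{9}$$
It is symmetric and satisfies (1). The first term has zero slack, and the second makes the slack negative. The third term is a correction that will be needed for (4). The following lemma shows that this correction is cheap.

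**Lemma 1.** *Suppose that $n>r$ and*
$$F\,r^{w+2}\Big(\frac{r\theta}{n-r}\Big)^s\le1.\tag{10}$$
*Then $\Delta(h)\le-\frac12\binom nt$ and $h(E)\le\frac{Fr(n-r+1)}\theta\binom nt$.*

*Proof.* Let $J\le2^w\binom nw$ be the number of blocks in $h_*$. We have
$$\kappa\binom nw=\theta^s\binom n{t-s}\binom{t-s}w\le\Big(\frac{r\theta}{n-r}\Big)^s\binom nt\frac{t^w}{w!}.$$
Also $2^w\le w!$ and $t^w\binom{r+1}2\le r^{w+2}/2$. Hence (10) gives
$$F\kappa J\binom{r+1}2\le\frac12\binom nt.\tag{11}$$
The first claim follows from (8) and (11).

Each block of $h_*$ has entropy less than $w\le\binom{r+1}2$. So (11) also gives $F\kappa h_*(E)\le\frac12\binom nt\le h_{r-1}(E)$. Thus $h(E)\le(Fr/\theta)(r-1)\binom nr$. The second claim follows because $r\binom nr=(n-r+1)\binom nt$. ∎

## V. Proof of the Main Results

### A. Reduction to a counting problem

Fix a scheme $\Sigma$. The argument has three ingredients.

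1) *Extending each block.* Every block is a binary linear code, so all steps of $\Sigma$ can be carried out on it. Let $\hat h_{P,Q}$ be the resulting entropy function. Define $\hat h$ by replacing each $h_{P,Q}$ in (9) with $\hat h_{P,Q}$. Then $\hat h$ restricts to $h$ on the original variables. It satisfies the identities (5) and (7), since these are linear and hold for each block. Only (4) remains to be checked.

2) *Comparing adjacent layer sizes.* Fix $a,b,X$ as in (4), and let
$$f(P,Q)=I_{\hat h_{P,Q}}(a;b\mid X).$$
This is a nonnegative integer. Let $N_k$ count the $k$-sets $T$ with $f(T,T)>0$. Let $N_*$ count the blocks with $|Q|=w$ and $f(P,Q)>0$. If $f(T,T)\le F$ for all $t$-sets $T$, then (9) gives
$$I_{\hat h}(a;b\mid X)\ \ge\ F\Big(\frac r\theta N_r-N_{r-1}+\kappa N_*\Big).\tag{12}$$

3) *Small certificates.* We shall show that a few nodes of $T$ account for the positivity of $f(T,T)$. Call $f$ *$(w,m)$-stable* if the following holds. Each block $(P,Q)$ with $|Q|=w$ has an associated relation "$G$ supports $u$" between sets $G\supseteq Q$ and nodes $u\notin G$. This relation is preserved when nodes other than $u$ are added to $G$. Moreover, for every $T$ with $|T|\ge w$ and $f(T,T)>0$, there is a block $(P,Q)$ with $Q\subseteq T$ and $|Q|=w$ such that:

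- (S1) $f(P,Q)>0$;
- (S2) each $u\in T\setminus Q$ is supported by $Q\cup G_u$ for some $G_u\subseteq T\setminus\{u\}$ with $|G_u|\le m$;
- (S3) $f(Tu,Tu)>0$ for every $u\notin T$ that is supported by $T$.

The next three lemmas are proved in the Appendix.

**Lemma 2.** *If $f$ is $(w,m)$-stable and $1\le s\le\lceil(t-w)/(m+1)\rceil$, then*
$$N_t\le\frac{t+1}\theta N_{t+1}+\kappa N_*.$$

**Lemma 3.** *For a copy scheme with at most $L$ sheets, $f\le1$ and $f$ is $(L^2+L+2,\,L)$-stable.*

**Lemma 4.** *For a mixed scheme with at most $D$ steps, $f(P,Q)\le2^D|P|$ and $f$ is $(117\cdot9^D,\,8\cdot3^D)$-stable.*

### B. Proof of Theorem 1

Use (9) with the values of $w$ and $s$ in the theorem, with $F=1$, and with $\theta=\lfloor(n-r)/\nu\rfloor\ge1$. By Lemmas 2 and 3, the right side of (12) is nonnegative. Thus $\hat h$ is a polymatroid for every copy scheme with at most $L$ sheets.

Condition (10) holds because $(r\theta/(n-r))^s\le(r/\nu)^s=r^{-(w+2)}$. Lemma 1 gives $\Delta(h)\le-\frac12\binom nt$. Since $h$ is nonnegative, this forces $h(E)>0$. Furthermore, $n-r+1\le3\theta\nu$, so Lemma 1 also gives $h(E)\le3r\nu\binom nt$. Therefore
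$$\frac{\Delta(h)}{h(E)}\le-\frac1{6r\nu}.$$
This is (6) for $\alpha=h(W_1)$, $\beta=h(S_{1\to2})$, and $B=h(E)$. ∎

### C. Proof of Theorem 2

Use (9) with $w=117\cdot9^D$, $s=\theta=1$, and $F=r^2\ge2^Dt$. By (12) and Lemmas 2 and 4, $\hat h$ is a polymatroid for every mixed scheme with at most $D$ steps. Condition (10) becomes $r^{w+5}\le n-r$, which holds by assumption. Lemma 1 gives $\Delta(h)<0$. As before, $h(E)>0$, and the normalized rates of $h$ violate (3). ∎

## VI. Concluding Remarks

The exact-repair tradeoff for $k=d=n-1$ can be proved by the copy lemma, but not with a bounded number of copies. In particular, the agreement of the Shannon outer bound with the true region for $n\le7$ does not persist. The least $n$ at which it fails lies between $8$ and $174$. We have not tried to optimize the upper value.

Several questions remain. The inequalities with $r\le2$ have Shannon-type proofs for all $n$ [2], [10], while those with $r\ge6$ do not. The cases $r=3,4,5$ are undecided. For fixed $r$ and large $n$, the least number of sheets lies between $\sqrt r-2$ and $n^{r-1}$, and we do not know whether it must grow with $n$. Finally, our construction does not address systems with $d>k$.

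## Appendix: Proof of the Technical Lemmas

*Proof of Lemma 2.* For each $t$-set $T$ with $f(T,T)>0$, fix a block $(P,Q)$ satisfying (S1)–(S3). Call $T$ *rich* if it supports at least $\theta$ nodes outside $T$, and *poor* otherwise. By (S3), a rich set lies in at least $\theta$ of the sets counted by $N_{t+1}$. Each of those has $t+1$ subsets of size $t$. Hence there are at most $(t+1)N_{t+1}/\theta$ rich sets.

By (S1), it remains to show that each block is chosen by at most $\kappa$ poor sets. We combine the Caro–Wei random ordering argument [21] with the idea of recovering a fixed point of a network from a feedback set [22].

Let $T$ be poor, with block $(P,Q)$. Order $T\setminus Q$ uniformly at random, and mark $u$ if it comes after every node of $G_u\setminus Q$. Each node is marked with probability at least $1/(m+1)$, so some order has at least $s$ marked nodes. Fix such an order, and let $A$ consist of $s$ marked nodes. Whenever $T\setminus A\subseteq G\subsetneq T$, the earliest node $u$ of $T\setminus G$ is marked, so $G_u\subseteq G$. By (S2), $G$ supports $u$.

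Now start from $G=T\setminus A$ and repeat the following operation. Take the least-numbered unexamined node that $G$ supports. Add it to $G$ if it belongs to $T$, and reject it otherwise. By the preceding paragraph, the process reaches $G=T$ after $s$ additions. Every rejected node is supported by $T$, so there are fewer than $\theta$ rejections.

The support relation depends only on $(P,Q)$. Therefore $T$ is determined by the set $T\setminus(A\cup Q)$ and by the number of rejections immediately before each addition. There are at most $\binom{n-w}{t-w-s}\theta^s=\kappa$ possibilities. ∎

The remaining proofs use some common notation. Let $\mathcal K=(K_{v,u})_{(v,u)\in E}$ be a family of subspaces of a binary vector space. Put
$$K_v(Q)=\bigcap_{u\in Q}K_{v,u},\qquad \mathcal K[P,Q]=\Big\{(x_v)_{v\in P}:\ x_v\in K_v(Q),\ \sum_{v\in P}x_v=0\Big\}.$$
By rank–nullity,
$$\dim\mathcal K[P,Q]=\sum_{v\in P}\dim K_v(Q)-\dim\sum_{v\in P}K_v(Q).\tag{13}$$

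We use two elementary facts. An intersection of subspaces that has codimension $c$ is already the intersection of at most $c$ of them. A sum of subspaces that has dimension $c$ is already the sum of at most $c$ nonzero ones.

When all variables are linear functions of a uniformly random vector, write $\ker Y$ for the subspace of sample points on which the variables in $Y$ vanish. In particular, $\ker\emptyset$ is the sample space. Then
$$f=\dim\ker X+\dim\ker Xab-\dim\ker Xa-\dim\ker Xb.\tag{14}$$

*Proof of Lemma 3.* We first describe the extension of a block. Define $K^\sigma_{v,u}\subseteq\mathbb F_2^{\Lambda_\sigma}$ by $K^0_{v,u}=\mathbb F_2$ and, for a step that copies stage $\tau$,
$$K^\sigma_{v,u}=\big\{(y,y')\in K^{\sigma-1}_{v,u}\times K^\tau_{v,u}:\ y_\lambda=y'_\lambda\text{ whenever }((v,u),\lambda)\in C_\sigma\big\}.$$
These subspaces do not depend on the block.

We claim that the bits $x_{v,\lambda}$ of the block $(P,Q)$ at stage $\sigma$ are uniform on $\mathcal K^\sigma[P,Q]$. This is clear for $\sigma=0$. Given the base, the new sheets are uniform on a coset of a fixed subspace of $\mathcal K^\tau[P,Q]$. So the joint law is uniform on the pairs in $\mathcal K^{\sigma-1}[P,Q]\times\mathcal K^\tau[P,Q]$ that agree on the base. These pairs form $\mathcal K^\sigma[P,Q]$, which proves the claim.

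Let $K_{v,u}$ consist of the vectors in $K^D_{v,u}$ that vanish at every $\lambda$ with $((v,u),\lambda)\in X$. Then $\ker X=\mathcal K[P,Q]$.

Write $a=((i,j),\lambda)$ and $b=((i',j'),\mu)$. Each is at most one bit, so $f\le1$. Suppose that $i,i'\in P$ and $j,j'\in Q$. Adding $a$ to $X$ intersects $K_i(Q)$ with $\{y_\lambda=0\}$. Adding $b$ intersects $K_{i'}(Q)$ with $\{y_\mu=0\}$. No other $K_v(Q)$ changes. By (13) and (14), $f(P,Q)$ is therefore determined by the three subspaces
$$K_i(Q),\qquad K_{i'}(Q),\qquad U(P,Q):=\sum_{v\in P\setminus\{i,i'\}}K_v(Q).\tag{15}$$

For a block $(P,Q)$, declare that $G$ supports $u$ if
$$K_v(Q)\subseteq K_{v,u}\ \text{ for all }v\in P,\qquad\text{and}\qquad K_u(Gu)\subseteq U(P,Q).$$
This relation is preserved when $G$ grows.

Now let $|T|\ge w=L^2+L+2$ and $f(T,T)>0$. Neither $a$ nor $b$ is determined by $X$. Hence $i,j,i',j'\in T$, and both $K_i(T)$ and $K_{i'}(T)$ are nonzero. If $i\ne i'$, then also $U(T,T)\ne\mathbb F_2^\Lambda$. Indeed, otherwise the last term of (13) would be the same for all four sets in (14), and the remaining terms would cancel.

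Let $P\subseteq T$ consist of $i$, $i'$, and a minimal set of other nodes whose spaces $K_v(T)$ span $U(T,T)$. Whether or not $i=i'$, we have $|P|\le L+1$. For $v\in P$, the space $K_v(T)$ is nonzero, so it is cut out by at most $L-1$ nodes of $T$. Let $Q\subseteq T$ contain these nodes, the set $P$, and $j,j'$. This requires at most $(L+1)L+2=w$ nodes, and we enlarge $Q$ within $T$ to size $w$. Then
$$K_v(Q)=K_v(T)\ \text{ for all }v\in P,\qquad U(P,Q)=U(T,T).$$

The subspaces (15) agree for $(P,Q)$ and $(T,T)$, which gives (S1).

For $u\in T\setminus Q$, we have $K_v(Q)=K_v(T)\subseteq K_{v,u}$ for all $v\in P$, and $K_u(T)\subseteq U(P,Q)$. The space $K_u(T)$ is cut out by at most $L$ nodes of $T$, which gives (S2).

Finally, suppose that $T$ supports $u\notin T$. Then $K_v(Tu)=K_v(T)$ for $v\in P$. For every other $v\in Tu$, the space $K_v(Tu)$ lies in $U(P,Q)$. So the subspaces (15) agree for $(Tu,Tu)$ and $(T,T)$, which gives (S3). ∎

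*Proof of Lemma 4.* At each stage, the sample space of the block $(P,Q)$ is a subspace of $(\mathbb F_2^\Lambda)^P$. The set $\Lambda$ doubles at a copy step and is unchanged at a common-information step. This gives $f\le2^D|P|$.

We claim that after $\sigma$ steps, every set $Y$ of variables has the following description. There are a set $\Lambda^+\supseteq\Lambda$ with $|\Lambda^+|\le3^\sigma$ and a family $\mathcal K$ of subspaces of $\mathbb F_2^{\Lambda^+}$, both independent of the block, such that $\ker Y$ is the projection of $\mathcal K[P,Q]$ onto the coordinates in $\Lambda$.

For $\sigma=0$, take $K_{v,u}=0$ if $(v,u)\in Y$ and $K_{v,u}=\mathbb F_2$ otherwise. For the induction step, consider the space
$$\{(x,x'):\ x\in\ker Y_1,\ \ x'\in\ker Y_2,\ \ x+x'\in\ker Y_3\}.\tag{16}$$
After a copy step with base $Y_3$, this is the kernel of $Y_1\cup Y_2'$. In a common-information step for $Y_2$ and $Y_3$, the new variable $Z$ is the sample point modulo $\ker Y_2+\ker Y_3$. So $\ker Y_1Z$ is the projection of (16) onto $x$. To describe (16), take the product of the three subspaces with index $(v,u)$, and require that their three $\Lambda$-parts sum to zero. This at most triples the number of coordinates, which proves the claim.

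Put $L=3^D$. The projection of $\mathcal K[P,Q]$ has dimension $\dim\mathcal K[P,Q]-\dim\mathcal K^\circ[P,Q]$, where $K^\circ_{v,u}$ consists of the vectors of $K_{v,u}$ that vanish on $\Lambda$. By (13) and (14), there are eight families $\mathcal K^{(p)}$ and signs $\epsilon_p$, four of them positive, such that
$$f(P,Q)=\sum_{v\in P}\ell_v(Q)-\rho(P,Q),\tag{17}$$
where
$$\ell_v(Q)=\sum_p\epsilon_p\dim K^{(p)}_v(Q),\qquad \rho(P,Q)=\sum_p\epsilon_p\dim U^{(p)}(P,Q),$$
and $U^{(p)}(P,Q)=\sum_{v\in P}K_v^{(p)}(Q)$. In particular, $\rho\le4L$.

Moreover, $\ell_v(Q)\ge0$. To see this, run the scheme on the source that has one uniform bit, carried by the variables $(v,u)$ with $u\in Q$, and has all other variables zero. The induction above, with the parity check omitted, shows that $\ell_v(Q)$ equals $I(a;b\mid X)$ for this source.

For a block $(P,Q)$, declare that $G$ supports $u$ if, for every $p$,
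$$K^{(p)}_v(Q)\subseteq K^{(p)}_{v,u}\ \text{ for all }v\in P,\qquad\text{and}\qquad K^{(p)}_u(Gu)\subseteq U^{(p)}(P,Q).$$

Let $|T|\ge w=117L^2$ and $f(T,T)>0$. Put into $P$ at most $8L$ nodes of $T$ whose spaces span each of the eight spaces $U^{(p)}(T,T)$. Also put into $P$ all nodes of $T$ with $\ell_v(T)>0$, or $4L+1$ of them if there are more. Then $|P|\le13L$ and
$$\sum_{v\in P}\ell_v(T)>\rho(T,T).\tag{18}$$
The set $P$ is nonempty, since otherwise both sides of (18) would vanish.

The eight spaces $K_v^{(p)}(T)$ of any node $v$ are cut out by at most $8L$ nodes of $T$ in total. Since $13L(8L+1)\le w$, we can choose $Q$ of size $w$ with $P\subseteq Q\subseteq T$ such that $K_v^{(p)}(Q)=K_v^{(p)}(T)$ for all $v\in P$ and all $p$. Now (17) and (18) give (S1). Property (S2) holds with $m=8L$, as in the proof of Lemma 3.

Suppose that $T$ supports $u\notin T$. Passing from $T$ to $Tu$ changes neither the spaces $U^{(p)}$ nor the terms $\ell_v$ with $v\in P$. All other terms $\ell_v$ are nonnegative. Hence (17) and (18) give $f(Tu,Tu)>0$, which is (S3). ∎
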